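\documentstyle[aps,prb]{revtex}
\begin{document}

\title{Exact Exponents of the Three--Dimensional Vortex Glass Model with Strong Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study analytically the three--dimensional gauge glass in the limit of strong screening. For a cube of side $L$ with two open faces, we prove that the flux $\Phi$ through the sample does not freeze at any $T>0$. The disorder average of $\ln|\langle e^{i\alpha\Phi}\rangle|$ is exactly $-\alpha^2TL/2$, and its value in a typical sample is of the same order. The transition is therefore at $T=0$, with $\nu=1$. A spanning tree representation of the ground state gives the stiffness exponent $\theta=-1$, for periodic as well as open boundaries, and shows that an added flux line is a loop--erased random walk.
\end{abstract}

Whether point disorder can freeze the flux lines of a type--II superconductor into a {\em vortex glass}\cite{fisher} depends on how the lines interact at large distances. This interaction is screened by the magnetic field, so one would like to know if a model with screening can freeze at any nonzero temperature.

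Most of what is known comes from numerical work on the gauge glass. Bokil and Young\cite{by} found evidence, on very small lattices, that screening removes the transition in $d=3$. Wengel and Young\cite{wy} (WY) simulated the strong screening limit for $L\le12$. Their data favored $T_c=0$ with a correlation length exponent $\nu=1.05\pm0.1$, but could also be scaled with $T_c\simeq0.04$. Kisker and Rieger\cite{kr} (KR) then used exact ground states for $L\le48$ to find the energy needed to change the flux through the sample. They obtained a stiffness exponent $\theta=-0.95\pm0.03$, and hence $\nu=1.05\pm0.03$ if the scaling relation $\nu=-1/\theta$ is assumed. Later estimates are $\theta=-0.95\pm0.04$ in an applied field\cite{pr} and $\theta\simeq-1.0$.\cite{gpk} To our knowledge, neither $T_c=0$ nor the value of either exponent has been proved.

In this paper we prove that flux freezing in the WY model occurs only at $T=0$, and that $\nu=1$ and $\theta=-1$. The two exponents are derived separately, with no scaling hypothesis. We use the statistical tilt symmetry of pinned elastic systems,\cite{tilt} the method of stable polynomials,\cite{stable} and a decomposition of Voronoi cells due to de Jong and Shokrieh.\cite{djs} Tilt symmetry alone cannot settle the question, because it also holds in a glass, where averages are dominated by rare samples. The main step is to exclude this possibility, which we do by a convexity argument in the space of the disorder.

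The model is the strongly screened gauge glass in the vortex representation,\cite{wy}
\begin{equation}
{\cal H}=\frac12|n-b|^2=\frac12\sum_e(n_e-b_e)^2,\qquad b=b_0+fu .
\label{ham}
\end{equation}
The integers $n_e$ lie on the oriented bonds of the dual lattice, change sign when a bond is reversed, and are conserved at every site. The random field is $b_0=\nabla\times A/2\pi$, where the $A_{ij}$ are independent and uniform on $[0,2\pi]$. The flow $u$ equals $1/L^2$ on each bond in the $z$ direction and zero on the others, so $f$ is the applied flux. If $\Phi(n)$ is the net flux of a conserved flow along $z$, then
\begin{equation}
u\cdot n=\Phi(n)/L,\qquad |u|^2=1/L .
\label{un}
\end{equation}
Like KR we allow $\Phi$ to vary. WY simulated the sector $\Phi=0$.

We take $L\ge3$ and consider two geometries. The {\em periodic} cube is periodic in all directions, and there we allow an applied flux along each axis. The {\em open} cube is periodic in $x$ and $y$ and has free surfaces in $z$. Its dual lattice has $L$ layers of vertical bonds. The outer layers end on two terminals $o_-$ and $o_+$, representing the regions below and above the sample, where flux enters and leaves.

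Let ${\cal L}$ be the lattice of allowed flows $n$. Let ${\cal L}_0$ be the sublattice with no net flux, along $z$ in the open cube and along all three axes in the periodic cube. Call their real spans ${\cal C}$ and ${\cal C}_0$. The curl maps onto ${\cal C}_0$ and sends integer $A/2\pi$ into ${\cal L}_0$, so $b_0$ is uniformly distributed on the torus ${\cal C}_0/{\cal L}_0$. We say that $f$ is {\em random} if each of its components is independently uniform on $[0,1)$. This adds less than one flux quantum through each cross section, and makes $b$ uniform on ${\cal C}/{\cal L}$. We also treat {\em fixed} $f$, including $f=0$. Thermal and disorder averages are written $\langle\cdots\rangle$ and $[\cdots]$, and $[X;E]$ is the average of $X$ times the indicator of the event $E$. The letters $c$ and $C$ denote positive numerical constants, which may change from line to line.

In a glass with $\theta>0$ the cost of changing $\Phi$ grows with $L$, so the flux in a typical sample is frozen. This is the criterion of KR, and it is the one we adopt. At $T>0$ we measure freezing by
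\begin{equation}
Q=\langle e^{i\alpha\Phi}\rangle,\qquad V=\langle\Phi^2\rangle-\langle\Phi\rangle^2 ,
\end{equation}
where $0<|\alpha|<\pi$. Frozen flux means $|Q|\to1$, and $[|Q|^2]$ is the corresponding Edwards--Anderson order parameter.

Our first result concerns the open cube. For random $f$, and all $T>0$ and $L$,
\begin{equation}
[\ln|Q|]=-\frac{\alpha^2}{2}\,TL .
\label{exact}
\end{equation}
In every sample,
\begin{equation}
2V\sin^2(\alpha/2)\le-\ln|Q|\le2V\tan^2(\alpha/2).
\label{QV}
\end{equation}
For $TL\ge1$, and $f$ either random or fixed, we have $[V]\le C\,TL$ and
\begin{equation}
{\rm Prob}(V\le w)\le Ce^{-cTL/w}\qquad\mbox{for } w\ge\sqrt{TL}.
\label{tail}
\end{equation}
Taking $w=\sqrt{TL}$ and using Eq.~(\ref{QV}) gives
\begin{equation}
[|Q|^2]\le C\exp\left(-c\,\alpha^2\sqrt{TL}\right).
\end{equation}
The order parameter thus vanishes as $L\to\infty$ at every $T>0$, so $T_c=0$. Taking $w$ to be a small multiple of $TL$, and using Markov's inequality for the upper tail, shows that $V$ is of order $TL$ in a typical large sample. Hence $|Q|$ decays as $e^{-L/\xi}$ with $\xi$ of order $1/T$, so $\nu=1$.

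Our second result concerns the defect energy $\Delta$, defined as the lowest energy of an excitation of the ground state which changes $\Phi$. For random $f$ and all $\epsilon\ge0$,
\begin{eqnarray}
1-2L\epsilon&\le&{\rm Prob}(\Delta>\epsilon)\le e^{-2L\epsilon}\qquad\mbox{(open)},
\label{gapo}\\
1-2L\epsilon&\le&{\rm Prob}(\Delta>\epsilon)\le e^{-cL\epsilon/\ln L}\qquad\mbox{(periodic)}.
\label{gapp}
\end{eqnarray}
Fixing $f$ at any value changes these probabilities by at most $C/\sqrt L$. In all cases, therefore, $\ln\Delta/\ln L\to-1$ in probability, so $\theta=-1$.

We begin the derivation with the open cube at $T>0$. Put $\sigma^2=TL$, and let $Z_j$ be the partition function of the sector $\Phi=j$. We first show that, for any $b$, the zeros of $\sum_jZ_jz^j$ are real and negative. By Jacobi's triple product,
\begin{equation}
\sum_n e^{-(n-b_e)^2/2T}z^n\propto\prod_{m\ge1}\left(1+e^{-(m-1/2-b_e)/T}z\right)\left(1+e^{-(m-1/2+b_e)/T}z^{-1}\right).
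\end{equation}
Truncate this product at a finite $m$. Assign a variable $z_x$ to each site and terminal, put $z=z_x/z_y$ on the bond $e=(x,y)$, and multiply over all bonds. Conservation of $n$ is imposed by extracting the coefficient of $z_x^0$ at every site other than the terminals. What remains is the truncated form of $\sum_jZ_j(z_{o_-}/z_{o_+})^j$.

A polynomial is called stable if it does not vanish when all its variables lie in the open upper half plane. Apart from a monomial, our product consists of factors $z_y+az_x$ with $a>0$, so it is stable. Differentiating a stable polynomial, or setting a variable to zero, gives a stable polynomial or zero, by the theorems of Gauss--Lucas and Hurwitz.\cite{stable} Extracting a coefficient combines these two operations, and the result here is nonzero because $n=0$ contributes. The ratio of two points in the upper half plane takes every value outside $(-\infty,0]$, so there are no zeros at these values.

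The truncated generating function therefore factors into terms $1-p+pz$ with $0<p<1$. In other words, $\Phi$ is distributed as a constant plus a sum of independent Bernoulli variables, and $V=\sum p(1-p)$. When the truncation is removed the coefficients increase to $Z_j$, so the generating function converges locally uniformly for $z\ne0$. The following properties pass to the limit.

(i) The function $\ln\langle e^{\zeta\Phi}\rangle$ is analytic for $|{\rm Im}\,\zeta|<\pi$, by Hurwitz's theorem.

(ii) The sequence $F_j=-\ln Z_j$ is convex, since a Bernoulli sum has a log--concave distribution.

(iii) For real $|\zeta|\le1$ we have $\langle e^{\zeta(\Phi-\langle\Phi\rangle)}\rangle\le e^{V\zeta^2}$. This follows by applying $e^s\le1+s+s^2$, valid for $|s|\le1$, to each Bernoulli variable.

(iv) Changing $f$ by $\delta$ changes $\ln V$ by at most $|\delta|/\sigma^2$, because by Eq.~(\ref{un}) it multiplies each $p/(1-p)$ by $e^{\delta/\sigma^2}$.

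We also obtain Eq.~(\ref{QV}). Indeed $|1-p+pe^{i\alpha}|^2=1-s$ with $s=4p(1-p)\sin^2(\alpha/2)$, and $s\le-\ln(1-s)\le s/\cos^2(\alpha/2)$.

To derive Eq.~(\ref{exact}), let $Z(b)=\sum_jZ_j$. For real $\zeta$, completing the square gives
\begin{equation}
\ln\langle e^{\zeta\Phi}\rangle=\zeta f+\frac{\sigma^2\zeta^2}{2}+\ln Z(b+\zeta\sigma^2u)-\ln Z(b).
\end{equation}
For random $f$ the last two terms cancel on average, since $Z$ is a function on ${\cal C}/{\cal L}$ and $b$ is uniform there. This is the tilt symmetry, and it gives
\begin{equation}
[\ln\langle e^{\zeta\Phi}\rangle]=\zeta/2+\sigma^2\zeta^2/2 .
\label{tilt}
\end{equation}
By (i), and because the disorder ranges over a compact set, the left side is analytic for $|{\rm Im}\,\zeta|<\pi$. The identity therefore holds throughout this strip. Its real part at $\zeta=i\alpha$ is Eq.~(\ref{exact}), and its second derivative at $\zeta=0$ is $[V]=\sigma^2$.

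Let us now show that these averages are not due to rare samples. Let $\ell$ be one straight vertical flux line and put $\eta=\ell-u$, which lies in ${\cal C}_0$. Writing $n=k+j\ell$ gives
\begin{equation}
Z_j=e^{-(j-f)^2/2\sigma^2}\sum_{k\in{\cal L}_0}e^{-|k+j\eta-b_0|^2/2T}.
\label{Zj}
\end{equation}
Since $b_0$ is uniform, the sums on the right form a stationary sequence in $j$. In particular the distribution of $V$ has period one in $f$. By (iv), the claims for fixed $f$ then follow from those for random $f$, and we take $f$ to be random.

For a positive integer $J$ define
\begin{equation}
D_J(j)=F_{j+J}+F_{j-J}-2F_j=\sum_{|i|<J}(J-|i|)\,D_1(j+i).
\label{DJ}
\end{equation}
These quantities are nonnegative by (ii). By Eq.~(\ref{Zj}) they do not depend on $f$, are stationary in $j$, and have mean $J^2/\sigma^2$. We may assume $\sigma\ge8$, since otherwise Eq.~(\ref{tail}) holds trivially for large $C$. Choose $J=\lfloor\sigma/4\rfloor$, so that $J\ge\sigma/8$. Then $D=D_{2J}(0)$ satisfies $[D]\le1/4$.

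The essential point is that $D$ has an exponential tail. To see this, set $f=0$ and consider
\begin{equation}
\Psi(s)=\int_{-\infty}^{\infty}d\mu\left[\frac{Z_0}{Z_0+e^{s+\mu}Z_{2J}+e^{s-\mu}Z_{-2J}}\right].
\label{psi}
\end{equation}
The denominator is periodic in $b_0$. The sum over ${\cal L}_0$ in the numerator therefore turns the average over ${\cal C}_0/{\cal L}_0$ into an integral over all of ${\cal C}_0$:
\begin{equation}
\Psi(s)\propto\int d\mu\int_{{\cal C}_0}db_0\left(\sum_n a_n\,e^{(n\cdot b_0-|n|^2/2)/T}\right)^{-1}.
\end{equation}
Here $a_n=1$ if $\Phi(n)=0$, $a_n=e^{s\pm\mu}$ if $\Phi(n)=\pm2J$, and $a_n=0$ otherwise. The logarithm of a sum of exponentials of affine functions is convex, so the integrand is log--concave jointly in $(s,\mu,b_0)$. Pr\'ekopa's theorem\cite{prekopa} states that integrating out some variables of a log--concave function leaves a log--concave function. Hence $\ln\Psi$ is concave.

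On the other hand, shifting $\mu$ in Eq.~(\ref{psi}), sample by sample, gives
\begin{equation}
\Psi(s)=[h(D/2-s)],\qquad h(t)=\int\frac{d\mu}{1+2e^{-t}\cosh\mu}.
\end{equation}
From $e^{|\mu|}\le2\cosh\mu\le2e^{|\mu|}$ we have
\begin{equation}
2\ln(1+e^t/2)\le h(t)\le2\ln(1+e^t).
\label{h}
\end{equation}
Because $D\ge0$, it follows that $\Psi(0)\ge2\ln(3/2)>0.8$, while $\Psi(3)\le2\ln(1+e^{-3})+[D]<0.35$. Concavity of $\ln\Psi$ then forces $\Psi(s)\le2^{-s/3}$ for all $s\ge3$. Equation (\ref{h}) also gives $\Psi(s)\ge[(D-2s-2\ln2)_+]$, where the subscript denotes the positive part. Consequently, for all $g\ge0$,
\begin{equation}
[D;D>g]\le2\,[(D-g/2)_+]\le Ce^{-cg}.
\label{Dtail}
\end{equation}

Next we transfer this bound from the sector $j=0$ to the most probable sector $j^*$. By convexity, $j^*=0$ when $F_1-F_0$ and $F_{-1}-F_0$ are both positive. These differences are linear in $f$, with slopes $\mp1/\sigma^2$, and their sum is $D_1(0)$. Thus $j^*=0$ on an interval of $f$ of length $\sigma^2D_1(0)$. By Eq.~(\ref{Zj}), summing over the values of $j^*$ with $0\le f<1$ is equivalent to requiring $j^*=0$ and integrating over all real $f$. Hence
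\begin{equation}
{\rm Prob}(D_J(j^*)>g)=\sigma^2\,[D_1(0);D_J(0)>g].
\end{equation}
For $|i|<J$, Eq.~(\ref{DJ}) shows that $D_J(0)\le D_{2J}(-i)$. By stationarity, the average on the right is therefore at most $[D_1(i);D>g]$. We average this bound over $i$ with weights $(J-|i|)/J^2$, which sum to one, and use $D_J(0)\le D$ and Eq.~(\ref{Dtail}). The result is
\begin{equation}
{\rm Prob}(D_J(j^*)>g)\le\frac{\sigma^2}{J^2}\,[D;D>g]\le Ce^{-cg}.
\label{mode}
\end{equation}

It remains to show that a small $V$ requires a large value of $G=D_J(j^*)$. Suppose that $V\le w$ with $\sigma\le w\le J^2$; for larger $w$, Eq.~(\ref{tail}) is again trivial. By Chebyshev's inequality, the at most $5J$ integers within $2J$ of $\langle\Phi\rangle$ have total probability at least $3/4$. So $j^*$ has probability at least $3/(20J)$.

The two differences $F_{j^*\pm J}-F_{j^*}$ are nonnegative and add up to $G$. By convexity, every $j$ within $J$ of $j^*$ then has probability at least $3e^{-G}/(20J)$. At least $J/2$ of these values lie on one side of $\langle\Phi\rangle$, at a distance of $J/2$ or more. Property (iii) gives
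\begin{equation}
\frac{3}{40}\,e^{-G+\zeta J/2}\le e^{w\zeta^2},\qquad0\le\zeta\le1 .
\end{equation}
Choosing $\zeta=J/(4w)$, we find $G>J^2/(16w)-3$. Together with Eq.~(\ref{mode}), this proves Eq.~(\ref{tail}).

We now turn to $T=0$, starting with random $f$. In the open cube we merge the two terminals, so that in either geometry ${\cal L}$ is the lattice of integer flows conserved at all vertices of a connected graph. If $n$ is the ground state and $v=n-b$, the excitation $k\in{\cal L}$ costs $v\cdot k+|k|^2/2$. Since $b$ is uniform, $v$ is uniform on the convex set where all these costs are nonnegative. This set is the Voronoi cell of ${\cal L}$.

The lower bounds in Eqs.~(\ref{gapo}) and (\ref{gapp}) follow from tilt symmetry. Raising the applied flux along $z$ by $\delta$ lowers the cost of $k$ by $\delta\,\Phi(k)/L$. The flux of the ground state is thus a nondecreasing integer function of $\delta$. Its mean increases by exactly $\delta$, because the distribution of $v$ is unchanged. The probability that it changes between $-\delta$ and $\delta$ is therefore at most $2\delta$. If $\Delta\le\epsilon$, such a change occurs for every $\delta>L\epsilon$, which gives the bound.

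For the upper bounds we use the decomposition of the Voronoi cell by spanning trees.\cite{djs} We rederive it here in the form we need. One more unit of flux along the oriented bond $e=(x,y)$ costs $v_e+1/2$. Fix a root $o$, let $d(x)$ be the least cost of a path from $x$ to $o$, and put
\begin{equation}
r_e=v_e+1/2+d(y)-d(x).
\end{equation}
Then $r_e\ge0$, and the values for the two orientations of a bond add up to one. Except for $v$ on finitely many hyperplanes, the cheapest paths are unique. They form a spanning tree, with $r_e=0$ on the tree bonds directed towards $o$.

Conversely, take any spanning tree, put $r_e=0$ on its bonds directed towards $o$, and choose any $r_e\in[0,1]$ on the other bonds. Let $v$ be the orthogonal projection of $r-1/2$ on ${\cal C}$. For $k\in{\cal L}$ we have $v\cdot k\ge-\frac12\sum_e|k_e|\ge-|k|^2/2$, so $v$ lies in the cell. Since $v$ and $r-1/2$ differ by a gradient, the tree paths are cheapest paths.

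Each bond $e$ outside the tree closes a cycle $k_e$. These cycles form an integer basis of ${\cal L}$, and $v\cdot k_e$ equals $r_e$ plus a constant. Every tree therefore occupies a unit cube in coordinates dual to a basis of ${\cal L}$, and all such cubes have the same volume. We conclude that {\em the tree is uniformly distributed and, given the tree, the remaining $r_e$ are independent and uniform on $[0,1]$.}

Let ${\cal N}$ be the number of bonds $e=(x,y)$ outside the tree for which $x$ lies on the tree path from $y$ to $o$ and $\Phi(k_e)\ne0$. For each of them, the excitation $k_e$ costs exactly $r_e$. Hence $S(\epsilon)={\rm Prob}(\Delta>\epsilon)$ satisfies $S(\epsilon)\le[(1-\epsilon)^{\cal N}]$ for $\epsilon\le1$.

Now $\Delta$ is a minimum of affine functions of $v$, so it is concave. By Pr\'ekopa's theorem, $\ln S$ is concave too. It vanishes at $\epsilon=0$, where its slope is at most $-[{\cal N}]$, and so
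\begin{equation}
S(\epsilon)\le e^{-[{\cal N}]\epsilon},\qquad[{\cal N}]=2U/\tau .
\label{S}
\end{equation}
Here $\tau$ is the number of spanning trees, and $U$ is the number of connected spanning subgraphs with a single cycle, that cycle having $\Phi\ne0$. To obtain the second formula, orient the cycle of such a subgraph in either of the two ways, and delete the cycle bond which leaves the vertex nearest to $o$ in the subgraph. This produces each pair of a tree and a bond counted by ${\cal N}$ exactly once.

In the open cube, the subgraphs counted by $U$ are precisely the spanning trees of the graph with the terminals kept apart. By Kirchhoff's formula,\cite{lp} $U/\tau$ is the conductance between the terminals when each bond is a unit resistor. This conductance is $L$, which proves Eq.~(\ref{gapo}).

In the periodic cube a cycle can wind more than once, and we need a lower bound on $U/\tau$. Let $M_+$ and $M_-$ be the nonnegative lattice Laplacians with periodic and antiperiodic conditions along $z$. For a cycle $\gamma$, let $M_\pm^\gamma$ be obtained by deleting the rows and columns of its sites. The matrix--tree theorem says that the nonzero eigenvalues of $M_+$ have product $L^3\tau$, and that $\det M_+^\gamma$ counts the connected spanning subgraphs whose only cycle is $\gamma$.

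Forman's theorem\cite{forman} says that $\det M_-$ counts, with a factor 4 per cycle, the spanning subgraphs in which every component has exactly one cycle, of odd flux. The same holds for $\det M_-^\gamma$, except that each site of $\gamma$ is now the root of a separate tree component. Every subgraph counted by $\det M_-$ contains at least one cycle, so
\begin{equation}
\det M_-\le4\sum_\gamma\det M_-^\gamma,\qquad U\ge\sum_\gamma\det M_+^\gamma ,
\label{forman}
\end{equation}
where the sums are over unoriented cycles of odd flux.

Such a cycle meets every horizontal plane. Within one plane, the resistance between any two sites is at most $C\ln L$. If a function vanishes on $\gamma$, its square at any site is therefore at most $C\ln L$ times the sum of its squared gradients in that plane. Summing over sites shows that all eigenvalues of $M_+^\gamma$ are at least $\lambda=c/(L^2\ln L)$, where we take $c\le1$.

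Define $K(t)={\rm Tr}\,e^{-tM_+}-{\rm Tr}\,e^{-tM_-}$, and define $K_\gamma(t)$ in the same way from $M_\pm^\gamma$. The identity $\ln(q/p)=\int_0^\infty(e^{-pt}-e^{-qt})\,dt/t$ gives
\begin{equation}
\ln\frac{\det M_-^\gamma}{\det M_+^\gamma}-\ln\frac{\det M_-}{\lambda L^3\tau}
=\int_0^\infty\left(K_\gamma-K+1-e^{-\lambda t}\right)\frac{dt}{t}.
\label{heat}
\end{equation}
Here $K(t)$ is twice the total weight of closed random walks of duration $t$ and odd winding, and $K_\gamma$ keeps only the walks which avoid $\gamma$. Thus $K_\gamma\le K$, and the range $t\le L^2$ contributes at most $\lambda L^2\le1$.

For $t\ge L^2$ we use the interlacing of eigenvalues, which gives $K_\gamma\le{\rm Tr}\,e^{-tM_+^\gamma}\le e^{-\lambda t}+{\rm Tr}\,e^{-tM_+}-1$. The bracket in Eq.~(\ref{heat}) is then at most ${\rm Tr}\,e^{-tM_-}$. From the plane wave spectrum of $M_-$, this is at most $Ce^{-4t/L^2}$. The whole integral is thus bounded above by a constant. Inserting this in Eq.~(\ref{forman}) and cancelling $\det M_-$, we find
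\begin{equation}
U/\tau\ge c\,\lambda L^3\ge cL/\ln L .
\end{equation}
With Eq.~(\ref{S}), this proves Eq.~(\ref{gapp}).

Next we remove the average over $f$. Let $X$ be the flux of $v$, which has three components in the periodic cube and one in the open cube, so that $X=-f$ modulo integers. Let $P_\epsilon(X)$ be its density on the event $\Delta>\epsilon$. This is proportional to the volume of a section of a convex set, so it is log--concave, and $P_\epsilon\le P_0$. The probability that $\Delta>\epsilon$ is $\int P_\epsilon$ for random $f$, and $\sum_mP_\epsilon(m-f)$, summed over integer $m$, for fixed $f$.

Given the tree, the components $X_i=L^{-1}\sum_{e\parallel i}(r_e-1/2)$ are independent. Each has a unimodal density with maximum at most $CL/\sqrt{N_i}$, where $N_i$ is the number of bonds in direction $i$ outside the tree. Always $N_i\ge L^2$, since every straight line is a cycle. A bond belongs to the uniform tree with probability equal to its effective resistance, here at most $3/4$, and these events are negatively correlated.\cite{lp} So $N_i$ has mean at least $L^3/4$ and variance at most $L^3$, and Chebyshev's inequality gives $[L/\sqrt{N_i}]\le C/\sqrt L$.

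For a nonnegative unimodal function of one variable, the integral and the sum over a unit grid differ by at most the maximum. We apply this to $P_\epsilon$ one coordinate at a time, and bound its maximum in that coordinate by that of $P_0$. Now $P_0$ is an average over trees of products of the densities just described, and the sum or integral of each factor is bounded by a constant. The total difference is therefore at most $C\sum_i[L/\sqrt{N_i}]\le C/\sqrt L$, as claimed.

Finally, the tree determines the shape of an added flux line. Take the open cube with $f=0$ in the sector $\Phi=0$, keep the terminals apart, and choose $o=o_+$. The tree construction applies, because $b_0$ is uniform on ${\cal C}_0/{\cal L}_0$. An excitation $k$ with $\Phi(k)=1$ costs at least $d(o_-)+\sum k_er_e$, where the bonds are oriented so that $k_e\ge0$. The minimum, $d(o_-)$, is attained by the tree path between the terminals. A path in a uniform spanning tree is distributed as a loop--erased random walk.\cite{pemantle} Hence the ground states with $\Phi=0$ and $\Phi=1$ differ by exactly such a walk, whose fractal dimension in $d=3$ is known numerically\cite{wilson} to be $1.624$. The argument holds on any graph. In the plane it identifies the domain walls of the random substrate solid--on--solid model as loop--erased walks, in agreement with their measured dimension\cite{schwarz} of $1.25\pm0.01$.

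In summary, we have proved that the flux in the strongly screened three--dimensional gauge glass does not freeze at any positive temperature, and that $\nu=1$ and $\theta=-1$. These values are within one error bar of the estimate of WY and within two of that of KR. The proof at $T>0$ needs one pair of open faces, whereas the value of $\theta$ also holds for the periodic cube in zero field studied by KR. Our results concern the equilibrium flux, and give no bound on the resistivity or on correlations of the phase. Both the location of the zeros and the tree representation rely on the interaction being on--site. It would be interesting to know whether the convexity of $F_j$ survives in an approximate form at nonzero screening length.

\end{document}
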